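\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\phib}{\overline{\Phi}}

\begin{document}

\begin{center}
{\Large\bf Optimal Weights Without Lagrange Multipliers}\\[8pt]
{\sf Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}
Wasserman and Roeder (2006) found the p-value weights that maximize the
average power of the Bonferroni method for Normal means. We deduce their
theorem from one identity and the fact that a sum of minima is at most the
minimum of the sums. The proof uses no derivatives, concavity or multipliers.
We also give a short proof of their worst case bound for misspecified
weights, and remove its error terms.
\end{quote}

\section{Introduction}

A weighted Bonferroni test divides a fixed error budget unequally among $m$
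hypotheses. When the test statistics are Normal with known means, the best
division has a closed form: the weights belong to a family $\rho_c$ with a
single real parameter. This is the main result (Theorem 3.1) of Wasserman and
Roeder (2006), hereafter WR.

Weighted tests go back at least to Holm (1979); see also Genovese, Roeder and
Wasserman (2006). Rubin, Dudoit and van der Laan (2006) found the optimal rule
independently of WR, in the form of cutoffs. We know of two ways to prove that
it is optimal. The first finds a stationary point of a Lagrangian, as WR do,
and uses concavity of the power in the weight to show that this point is a
maximum (Roquain and van de Wiel 2009; Dobriban, Fortney, Kim and Owen 2015;
Dobriban 2016). The second, which is shorter, is the argument of Neyman and
Pearson (1933), carried over to multiple testing by Spj{\o}tvoll (1972); the
connection is noted in Roeder and Wasserman (2009). Both put a price on type I
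error and then solve a maximization problem for each hypothesis.

Our proof skips that step. We write the power as a mixture of the functions
$\min\{\rho_b,w\}$, and observe that $w=\rho_c$ is best for all $b$ at once,
simply because the family is ordered. The tool is classical. Slicing a
function into level sets is the usual way to prove the Hardy--Littlewood
rearrangement inequality (Lieb and Loss 2001, Theorems 1.13 and 3.4), and
mixtures of minima are familiar in allocation problems (for example, Banerjee,
Deo-Campo Vuong and Kleinberg 2026). We have not seen it applied to p-value
weights. Our contributions are (i) this proof, which also gives uniqueness and
covers random means, and (ii) an exact form of the worst case bound in WR,
with a proof that avoids Gaussian tail approximations.

\section{Weighted Multiple Testing}

Fix $0<\alpha<1$. For $j=1,\ldots,m$ we observe $T_j\sim N(\xi_j,1)$, and
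hypothesis $j$ is an alternative if $\xi_j>0$. Write $\phi$ and $\Phi$ for the
standard Normal density and distribution function, $\phib=1-\Phi$, and
$z_\beta=\phib^{-1}(\beta)$. We set $z_0=\infty$, and $z_\beta=-\infty$ for
$\beta\geq 1$.

A {\em weight vector} is a vector $w=(w_1,\ldots,w_m)$ with $w_j\geq 0$ and
$\sum_j w_j=m$. The weighted test rejects null hypothesis $j$ when
$T_j>z_{\alpha w_j/m}$. A true null is rejected with probability at most
$\alpha w_j/m$, so the familywise error is at most $\alpha$.

\section{Power and Optimality}

\subsection{Power}

A test with mean $\xi$ and weight $w$ has power
$\pi(\xi,w)=\phib(z_{\alpha w/m}-\xi)$. The {\em average power} of a weight
vector is
\[
\frac1m\sum_{j=1}^m \pi(\xi_j,w_j)\,I(\xi_j>0).
\]
For real $b$, define
\[
\rho_b(\xi)=\frac m\alpha\,\phib\left(\frac\xi2+\frac b\xi\right)
\quad\mbox{if }\xi>0,\qquad \rho_b(\xi)=0\quad\mbox{if }\xi\leq0 .
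\]
Note that $\rho_b(\xi)$ is continuous and nonincreasing in $b$. This family
appears as soon as we compute the power, before anything is optimized.

\begin{lemma}\label{lemma::mix}
For every real $\xi$ and every $w\geq0$,
\begin{equation}\label{eq::mix}
\pi(\xi,w)\,I(\xi>0)=\frac\alpha m\int_{-\infty}^\infty
\min\{\rho_b(\xi),\,w\}\,e^b\,db .
\end{equation}
\end{lemma}

\noindent
{\sf Proof.}
Both sides vanish if $\xi\leq0$. If $\xi>0$, then
\[
\phi(x-\xi)=\phi(x)\,e^{\xi x-\xi^2/2}
=\int_{-\infty}^\infty \phi(x)\,
I\left(x>\frac\xi2+\frac b\xi\right)e^b\,db .
\]
Integrate over $x>z_{\alpha w/m}$. The left side gives $\pi(\xi,w)$. On the
right, integrate in $x$ first: the probability of exceeding two cutoffs is the
smaller of the two tail probabilities, which are $\alpha\rho_b(\xi)/m$ and
$\alpha w/m$. $\blacksquare$

\medskip

The two theorems below are proved in the appendix.

\subsection{Optimality and Robustness}

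\begin{theorem}[WR, Theorem 3.1]\label{thm::optimal}
Suppose that some $\xi_j$ is positive. There is exactly one real $c$ with
$m^{-1}\sum_j\rho_c(\xi_j)=1$, and $(\rho_c(\xi_1),\ldots,\rho_c(\xi_m))$ is
the unique weight vector with the largest average power.
\end{theorem}

If no mean is positive, all weight vectors have average power zero and there
is nothing to optimize.

\medskip

{\bf Remark.}
WR also allow $\xi$ to be drawn from a distribution $Q$. One then maximizes
$\int\pi(\xi,w(\xi))I(\xi>0)\,dQ$ over measurable $w\geq0$ with
$\int w\,dQ=1$. Provided $Q(0,\infty)>\alpha/m$, the theorem and its proof
hold with averages replaced by integrals against $Q$, and with uniqueness
understood $Q$-almost everywhere. The proviso is exactly the condition for
$\int\rho_c\,dQ=1$ to have a solution. If $0<Q(0,\infty)\leq\alpha/m$, the
weight $I(\xi>0)/Q(0,\infty)$ already rejects every alternative.

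\medskip

Next we ask what happens when the weights are computed from the wrong means.
Following WR, let the true distribution be $Q=(1-a)\delta_0+a\delta_\xi$ with
$\xi>0$, and suppose that nulls making up a fraction $\gamma$ of all the
hypotheses are taken for alternatives with means no larger than $\xi$. The
weights are then the optimal ones for
\[
\widetilde Q=(1-a-\gamma)\delta_0+\gamma G+a\delta_\xi ,
\]
where $a,\gamma>0$, $a+\gamma\leq1$, and $G$ is a distribution on $(0,\xi]$.
Put
\[
z=z_{\alpha/m},\qquad q=\frac{\alpha(1-a)}{m\gamma},\qquad
d=\sqrt{z^2-z_q^2},\qquad \xi_*=z+d .
\]
We assume $q<1/2$, which is automatic if $\alpha\leq1/2$ and at least one null
is mistaken ($m\gamma\geq1$). Since $q\geq\alpha/m$, we have $z\geq z_q>0$.
Also $a+\gamma>a+2(1-a)\alpha/m>\alpha/m$, so the weights exist. The
unweighted test has power $\pi_{\rm Bonf}=\Phi(\xi-z)$.

\begin{theorem}\label{thm::robust}
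Let $\widetilde\pi$ be the power at $\xi$ under the weights computed from
$\widetilde Q$. If $\xi\leq\xi_*$, then $\widetilde\pi\geq\pi_{\rm Bonf}$. If
$\xi\geq\xi_*$, then
\[
\widetilde\pi\ \geq\ \Phi(d)\ \geq\ 1-\frac{\gamma}{1-a}.
\]
\end{theorem}

Taking $G$ to be a point mass gives part 2 of Theorem 3.7 of WR, under our
condition on $q$. Indeed,
$\Phi(d)=\phib\bigl((z_q^2-\xi_*^2)/(2\xi_*)\bigr)$, and they have this bound
with $z_{\alpha/(m\gamma)}=z_q+O(a)$ in place of $z_q$. They reach
$1-\gamma/(1-a)$ only after an approximation and up to a term $O(a)$. Their
proof first locates the least favorable false mean, which we do not need to
do.

\section{Discussion}

The Neyman--Pearson proof of Theorem \ref{thm::optimal} is also only a few
lines long, and it starts from the same likelihood ratio $e^{\xi x-\xi^2/2}$.
What we save is a step in the reasoning more than space on the page. That
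proof introduces the multiplier $e^c$, shows by a sign argument that $\rho_c$
maximizes power minus $e^c$ times size for each test, and then eliminates the
multiplier using the constraint. Here the only inequality is
$\sum\min\leq\min\sum$, and the only price is an interchange of two
nonnegative integrals. Zero weights lie on the boundary of the feasible set,
where the power has infinite slope, yet they need no special attention.

The identity also shows why the answer is a one parameter family. Layer $b$ of
(\ref{eq::mix}) rewards hypothesis $j$ for its weight up to the cap
$\rho_b(\xi_j)$. To be best for that layer, a weight vector must lie entirely
below the caps or entirely above them. The only weight vector that does so for
every $b$ is a member of the family itself.

\section{Appendix}

{\sf Proof of Theorem \ref{thm::optimal}.}
If $m_1\geq1$ of the means are positive, then $m^{-1}\sum_j\rho_b(\xi_j)$
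decreases continuously and strictly in $b$ from $m_1/\alpha>1$ to $0$. This
determines $c$.

For every weight vector $w$ and every $b$,
\begin{equation}\label{eq::min}
\frac1m\sum_j\min\{\rho_b(\xi_j),\,w_j\}\ \leq\
\min\Bigl\{\frac1m\sum_j\rho_b(\xi_j),\ 1\Bigr\}.
\end{equation}
The right side does not involve $w$. Equality holds when $w_j=\rho_c(\xi_j)$,
because either $\rho_b\leq\rho_c$ everywhere or $\rho_b\geq\rho_c$ everywhere.
Integrate (\ref{eq::min}) against $(\alpha/m)e^b\,db$. By Lemma
\ref{lemma::mix} the left side becomes the average power, so $\rho_c$ is
optimal.

Any other optimal $w$ must give equality in (\ref{eq::min}) for almost every
$b$, and hence, by continuity, at $b=c$. Then $\min\{\rho_c(\xi_j),w_j\}$ has
average $1$, as do $\rho_c(\xi_j)$ and $w_j$, so all three are equal for every
$j$. $\blacksquare$

\medskip

For a general $Q$, continuity in $b$ follows from dominated convergence, since
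$\rho_b\leq m/\alpha$. The function $\int\rho_b\,dQ$ decreases strictly from
$(m/\alpha)Q(0,\infty)$ to $0$, and the rest of the proof is unchanged.

\bigskip

{\sf Proof of Theorem \ref{thm::robust}.}
Let $c$ be the constant for $\widetilde Q$ and let $t=\xi/2+c/\xi$ be the
cutoff used at $\xi$, so that $\widetilde\pi=\Phi(\xi-t)$. We show that either
$t\leq z$ or $\xi-t>d$. This gives
$\widetilde\pi\geq\min\{\pi_{\rm Bonf},\Phi(d)\}$, and the minimum equals
$\pi_{\rm Bonf}$ for $\xi\leq\xi_*$ and $\Phi(d)$ for $\xi\geq\xi_*$.

Suppose that $t>z$. As the weights have mean one,
\[
\gamma\int\phib\left(\frac u2+\frac cu\right)dG(u)
=\frac\alpha m-a\,\phib(t)>\frac{\alpha(1-a)}{m}=\gamma q .
\]
So some $u\in(0,\xi]$ has a cutoff $s=u/2+c/u$ with $s<z_q\leq z<t$. From
\[
0<t-s=(\xi-u)\left(\frac12-\frac{c}{u\xi}\right)
\]
we get $2c<u\xi\leq\xi^2$, that is, $t<\xi$. Also $2c<z_q^2$: this is clear if
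$c\leq0$, and otherwise $\sqrt{2c}\leq s<z_q$ by the arithmetic-geometric mean
inequality. Therefore
\[
(\xi-t)^2=t^2-2c>z^2-z_q^2=d^2 ,
\]
and $\xi-t>d$ as claimed.

It remains to bound $\Phi(d)$. Let $X$ and $Y$ be independent standard
Normals. Since $z_q^2+d^2=z^2$, the variable $(z_qX+dY)/z$ is standard Normal,
and it exceeds $z$ whenever $X>z_q$ and $Y>d$. Thus
\[
q\,\phib(d)=\P(X>z_q,\ Y>d)\leq\phib(z)=\frac\alpha m ,
\]
which says that $\phib(d)\leq\gamma/(1-a)$. $\blacksquare$

\section*{References}

\begingroup
\parindent=0em
\parskip=6pt
\everypar={\hangindent=1em\hangafter=1}

Banerjee, S., Deo-Campo Vuong, R.~N. and Kleinberg, R. (2026).
Water-filling is universally minimax optimal. arXiv:2603.26893.

Dobriban, E. (2016). Weighted mining of massive collections of $p$-values by
convex optimization. arXiv:1603.05334.

Dobriban, E., Fortney, K., Kim, S.~K. and Owen, A.~B. (2015). Optimal multiple
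testing under a Gaussian prior on the effect sizes. arXiv:1504.02935.

Genovese, C.~R., Roeder, K. and Wasserman, L. (2006). False discovery control
with $p$-value weighting. {\em Biometrika}, {\bf 93}, 509--524.

Holm, S. (1979). A simple sequentially rejective multiple test procedure.
{\em Scandinavian Journal of Statistics}, {\bf 6}, 65--70.

Lieb, E.~H. and Loss, M. (2001). {\em Analysis}, second edition. American
Mathematical Society.

Neyman, J. and Pearson, E.~S. (1933). On the problem of the most efficient
tests of statistical hypotheses. {\em Philosophical Transactions of the Royal
Society A}, {\bf 231}, 289--337.

Roeder, K. and Wasserman, L. (2009). Genome-wide significance levels and
weighted hypothesis testing. {\em Statistical Science}, {\bf 24}, 398--413.

Roquain, E. and van de Wiel, M.~A. (2009). Optimal weighting for false
discovery rate control. {\em Electronic Journal of Statistics}, {\bf 3},
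678--711.

Rubin, D., Dudoit, S. and van der Laan, M. (2006). A method to increase the
power of multiple testing procedures through sample splitting. {\em Statistical
Applications in Genetics and Molecular Biology}, {\bf 5}, Article 19.

Spj{\o}tvoll, E. (1972). On the optimality of some multiple comparison
procedures. {\em Annals of Mathematical Statistics}, {\bf 43}, 398--411.

Wasserman, L. and Roeder, K. (2006). Weighted hypothesis testing.
arXiv:math/0604172.

\endgroup

\end{document}
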